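\documentclass[1p]{elsarticle}
\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newproof{pf}{Proof}

\begin{document}
\title{Optimal total and adjacent vertex distinguishing colourings of graphs with large girth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A total colouring of a graph assigns colours to its vertices and edges so that adjacent or incident elements are coloured differently. It requires at least $\Delta+1$ colours, where $\Delta$ is the maximum degree, and the Total Colouring Conjecture asserts that $\Delta+2$ colours suffice.
We show that $\Delta+1$ colours suffice whenever the girth and the maximum degree exceed certain absolute constants.
It follows that the adjacent vertex distinguishing edge chromatic number of every such regular graph is exactly $\Delta+1$.
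Both results extend to almost all $\Delta$-regular graphs, for every fixed large $\Delta$.
\end{abstract}

\maketitle

\section{Introduction}

Let $G=(V,E)$ be a finite simple graph with maximum degree $\Delta$. Given a proper edge colouring of $G$, the \emph{palette} of a vertex is the set of colours of its incident edges. The colouring is \emph{adjacent vertex distinguishing} if the ends of every edge have different palettes. For a graph without isolated edges, $\chi'_a(G)$ denotes the least number of colours in such a colouring.
Zhang, Liu and Wang~\cite{Zhang} conjectured that $\chi'_a(G)\leq\Delta+2$ for all connected graphs other than $K_2$ and $C_5$. For large $\Delta$, Hatami~\cite{Hatami} proved the bound $\Delta+300$, which Joret and Lochet~\cite{JoretLochet} improved to $\Delta+19$. Kwa\'sny and Przyby{\l}o~\cite{KP} obtained the bound $\Delta+O(\Delta^{1/2}(\log\Delta)^4)$ in the list setting, for both edge and total colourings. Greenhill and Ruci\'nski~\cite{GR} confirmed the conjecture for almost all $4$-regular graphs. One may also use the colours $1,\ldots,k$ and require that neighbours have different \emph{sums} of incident colours. The least such $k$ is denoted by $\chi'_\Sigma(G)$, see~\cite{Flandrin}.

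In this paper we are interested in exact values. If $G$ is $\Delta$-regular, then $\chi'_a(G)\geq\Delta+1$. With $\Delta+1$ colours every vertex misses exactly one colour, and neighbours are distinguished precisely when the missing colours form a proper vertex colouring. This is the same thing as a \emph{total colouring} with $\Delta+1$ colours, i.e. a colouring of $V\cup E$ in which adjacent or incident elements get distinct colours. We are thus led to the \emph{total chromatic number} $\chi''(G)$, the least number of colours in a total colouring of $G$.

Clearly $\chi''(G)\geq\Delta+1$. The Total Colouring Conjecture of Behzad~\cite{Behzad} and Vizing~\cite{Vizing} states that $\chi''(G)\leq\Delta+2$. It is known e.g. for $\Delta\leq5$, see~\cite{Kostochka}, and for $\Delta\geq\frac34|V|$, see~\cite{HiltonHind}. Molloy and Reed~\cite{MolloyReed} proved that $\chi''(G)\leq\Delta+10^{26}$ for large $\Delta$. Deciding whether $\chi''(G)=\Delta+1$ is NP-hard even for regular bipartite graphs~\cite{McDSA}.

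The standard graphs of large degree which need $\Delta+2$ colours, namely $K_{\Delta,\Delta}$ and the complete graphs of even order, have many short cycles. It is natural to ask whether short cycles are unavoidable in such examples. For planar graphs this was studied in~\cite{BKW}, and for cubic graphs the question was raised in~\cite{BPS}. For general graphs, a fractional and approximate answer was conjectured by Reed and proved by Kaiser, King and Kr\'al'~\cite{KKK} and by Kardo\v{s}, Kr\'al' and Sereni~\cite{KKS}: the fractional total chromatic number is at most $\Delta+1+\varepsilon$ if the girth is large in terms of $\Delta$ and $\varepsilon$. Moreover, by~\cite{KKK} one may take $\varepsilon=0$ if $\Delta$ is even or equal to $3$.

We shall prove that for large $\Delta$ the total chromatic number itself equals $\Delta+1$, under a bound on the girth which does not depend on $\Delta$, see Theorem~\ref{main} below. To our knowledge, even the conjectured bound $\Delta+2$ was not previously known for these graphs. The exact values of $\chi'_a$ and $\chi'_\Sigma$ for the regular ones follow.

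\section{Preliminaries}

We prove the following theorem.

\begin{theorem}\label{main}
There are constants $g$ and $\Delta_0$ such that
$$\chi''(G)=\Delta+1$$
for every graph $G$ with girth greater than $g$ and maximum degree $\Delta\geq\Delta_0$.
\end{theorem}

In Section~\ref{SectionReduction} we derive it from a statement on regular graphs. That statement also admits a few short cycles, which will allow us to apply it to random regular graphs.

\begin{theorem}\label{auxiliary}
There are constants $g$ and $\Delta_0$ with the following property. Let $G=(V,E)$ be a $\Delta$-regular graph with $\Delta\geq\Delta_0$. Suppose that $E_0\subseteq E$ is a set of edges at pairwise distances greater than $g$, and that $G_0=G-E_0$ has girth greater than $g$. Then $\chi''(G)=\Delta+1$.
\end{theorem}

No colour can be wasted here, since each one must appear at every vertex, either on the vertex itself or on an incident edge. We therefore use random choices only to build \emph{fractional} matchings. Large girth lets us average their errors over very large spheres. What remains of the errors is moved to a sparse set of special vertices, and the fractional matchings are then rounded. There are five stages.
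\begin{enumerate}
\item[(I)] We partition $V$ randomly into about $\sqrt\Delta$ classes. We split almost all edges between any two classes into matchings which cover these classes up to a very sparse set. The classes are divided into two sides.
\item[(II)] We colour the few edges left out of these matchings, and reserve edges between the two sides for completing the colour classes.
\item[(III)] We choose the special vertices.
\item[(IV)] We colour the other vertices so that each colour is very evenly distributed.
\item[(V)] We complete all colours used so far. The remaining edges form a bipartite graph, to which we apply K\H{o}nig's theorem. Each special vertex takes the colour which it misses.
\end{enumerate}

The plan of completing colour classes across a bipartition and finishing with K\H{o}nig's theorem is known from dense graphs, see Perkovi\'c and Reed~\cite{PR}. Sparse sets of vertices of smaller degree play a role similar to that of our special vertices in the work of Cs\'oka, Lippner and Pikhurko~\cite{CLP}. Stage (IV) is a semi-random colouring procedure in the spirit of~\cite{Kim}, and Lemma~\ref{independent} is a variant of the local algorithms for independent sets from~\cite{LW}.

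We use two classical facts on bipartite graphs, see e.g.~\cite{Schrijver}. Their incidence matrices are totally unimodular, and their chromatic index equals their maximum degree (K\H{o}nig's theorem). We also need three probabilistic tools, see~\cite{AlonSpencer,McDiarmid}.

\begin{theorem}[\textbf{The Local Lemma}]
Consider finitely many events, each of probability at most $p$ and each mutually independent of all but at most $D$ of the others. If $ep(D+1)\leq1$, then with positive probability none of them occurs.
\end{theorem}

\begin{theorem}[\textbf{Chernoff Bound}]
If $X$ is a sum of independent $0$--$1$ variables, ${\mathbf E}(X)\leq M$ and $0<b\leq M$, then
${\mathbf{Pr}}(|X-{\mathbf E}(X)|>b)\leq2e^{-b^2/(3M)}$.
\end{theorem}

\begin{theorem}[\textbf{McDiarmid's Inequality}]
Let $X$ be determined by independent trials, and suppose that changing the outcome of the $i$th trial changes $X$ by at most $c_i$. Then
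${\mathbf{Pr}}(|X-{\mathbf E}(X)|>b)\leq2e^{-2b^2/\sum_ic_i^2}$ for every $b>0$.
\end{theorem}

\section{Colouring regular graphs suffices}\label{SectionReduction}

Suppose Theorem~\ref{auxiliary} holds, and let $G$ be as in Theorem~\ref{main}. It is enough to embed $G$ in a $\Delta$-regular graph of girth greater than $g$. Let $N=\sum_{v}(\Delta-d(v))$. We may assume that $N>0$.

Take an $N$-regular bipartite graph $K$ of girth greater than $g$, e.g. the bipartite double cover of a graph from~\cite{ErdosSachs}. Split $K$ into $N$ perfect matchings and distribute these among the vertices of $G$, so that $v$ receives $\Delta-d(v)$ of them. Take a copy $G^\kappa$ of $G$ for every $\kappa\in V(K)$. For each edge $\kappa\kappa'$ of a matching given to $v$, join the copies of $v$ in $G^\kappa$ and $G^{\kappa'}$.

The resulting graph is $\Delta$-regular. Each of its cycles either lies in one copy of $G$ or yields a nontrivial closed trail in $K$, and so is longer than $g$. Theorem~\ref{auxiliary} with $E_0=\emptyset$ thus gives Theorem~\ref{main}.

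\section{Weightings and sparse sets}

From now on $G$, $E_0$ and $G_0$ are as in Theorem~\ref{auxiliary}, and $\Delta$ is large enough for all our estimates. We set
$$\rho_2=20,\qquad \rho_1=3t_2,\qquad s_i=100\rho_i,\qquad t_i=100s_i\quad(i=1,2),\qquad g=3t_1.$$
In this section $(\rho,s,t)$ stands for either of the triples $(\rho_i,s_i,t_i)$. Distances are measured in $G$ unless another graph is named. A ball of radius $b$ has at most $\Delta^{b+1}$ vertices, and in any subgraph of $G_0$ the balls of radius $t+1$ induce trees. A set of vertices is \emph{$\rho$-scattered} if its elements are at pairwise distances greater than $\rho$.

We call an event \emph{rare} if its probability is at most $e^{-(\log\Delta)^2}$, where $\log$ is the natural logarithm. In each of our random experiments the independent trials are attached to vertices or edges. Every bad event is determined by the trials within distance $g$ of some vertex, its centre, and at most $\Delta^3$ bad events have the same centre. Thus each is mutually independent of all but at most $\Delta^{2g+5}$ others. By the Local Lemma, \emph{if all bad events are rare, then they can be avoided simultaneously}.

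For $\theta:V\to[0,\infty)$ and $X\subseteq V$ we write $\theta(X)=\sum_{v\in X}\theta(v)$. A random set $X$ has \emph{range} $b$ if each event $v\in X$ is determined by trials attached to the vertices within distance $b$ of $v$. The trial at $u$ then changes $\theta(X)$ by at most the $\theta$-weight of the ball of radius $b$ around $u$. Hence, by McDiarmid's Inequality,
\begin{equation}\label{concentration}
{\mathbf{Pr}}\big(|\theta(X)-{\mathbf E}(\theta(X))|>\xi\big)\leq2\exp\left(-\frac{2\xi^2}{\Delta^{2b+2}\,\theta(V)\max\theta}\right).
\end{equation}
A \emph{test} with centre $v$ is a function $\theta:V\to[0,\Delta^{-t/3}]$ with $\theta(V)\leq2$ which vanishes outside the ball of radius $t+1$ around $v$. Set $\delta=\Delta^{-t/10}$. By~(\ref{concentration}), if $\theta$ is a test and $X$ has range at most $\max\{\rho,300\}$, then a deviation of $\theta(X)$ from its mean by more than $\delta$ is rare.

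For a real edge weighting $\omega$ of a graph, let $\Sigma_\omega(v)$ be the sum of the weights at $v$. Let $B$ be a subgraph of $G_0$. If $u$ and $v$ are at distance $t$ in $B$ and $uw_1\ldots w_{t-1}v$ is the path joining them, we set
$$p_B(u,v)=\frac1{d_B(u)}\prod_{i=1}^{t-1}\frac1{d_B(w_i)-1}.$$
Otherwise we set $p_B(u,v)=0$. For $h:V(B)\to\mathbb R$ let $\overline h(v)=\sum_uh(u)p_B(u,v)$. Our first lemma replaces an error $h$ by its average $\overline h$.

\begin{lemma}\label{smoothing}
Let $B\subseteq G_0$ have minimum degree at least $d\geq2$. For every $h:V(B)\to\mathbb R$ there is an edge weighting $\psi$ of $B$ with $\Sigma_\psi=h-\overline h$ and $\max|\psi|\leq2t\max|h|/d$.
\end{lemma}
\begin{pf}
For each ordered pair $(u,w)$ of neighbours in $B$ set $\varphi_1(u,w)=h(u)/d_B(u)$. Let $\varphi_{i+1}(w,v)$ be the arithmetic mean of $\varphi_i(u,w)$ over $u\in N_B(w)\smallsetminus\{v\}$. All these numbers have absolute value at most $\max|h|/d$. Define
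$$\psi(uv)=\sum_{i=1}^t(-1)^{i-1}\big(\varphi_i(u,v)+\varphi_i(v,u)\big).$$
We have $\sum_w\varphi_{i+1}(v,w)=\sum_u\varphi_i(u,v)$, and $t$ is even. Therefore $\Sigma_\psi(v)$ telescopes to $\sum_w\varphi_1(v,w)-\sum_u\varphi_t(u,v)=h(v)-\overline h(v)$.
$\Box$
\end{pf}

\begin{lemma}\label{rounding}
Let $B\subseteq G$ be bipartite, let $k$ be a positive integer and let $R\subseteq V$. Suppose that every vertex of $B$ is joined in $B$ to a vertex of $R$ by a path of even length at most $s+2$. Suppose also that some $\omega:E(B)\to[\Delta^{-2},1-\Delta^{-2}]$ satisfies $|\Sigma_\omega(v)-k|\leq\Delta^{-s-6}$ for all $v\in V(B)$. Then $B$ has a spanning subgraph whose degrees are $k$ outside $R$, and $k$ or $k-1$ in $R$.
\end{lemma}
\begin{pf}
Let $\varepsilon=\Delta^{-s-6}$ and multiply $\omega$ by $k/(k+\varepsilon)$. The sum at $v$ is now $k-\varepsilon_v$, where $0\leq\varepsilon_v\leq2\varepsilon$. For every $v\notin R$, alternately add and subtract $\varepsilon_v$ along an even path from $v$ to $R$ of length at most $s+2$. This raises the sum at $v$ to $k$, lowers the sum at the other end of the path, and changes no other sum.

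A vertex lies on at most $\Delta^{s+3}$ of these paths, so each weight and each sum changes by at most $2\Delta^{-3}$ in total. The new weights thus lie in $[0,1]$. The sums equal $k$ outside $R$ and lie in $[k-1,k]$ in $R$. By total unimodularity these constraints also have an integral solution.
$\Box$
\end{pf}

Let $\mu\geq\Delta^{1/20}$. We call $B\subseteq G_0$ \emph{$\mu$-balanced} if the function $h=d_B-\mu$ satisfies $|h|\leq\mu^{0.55}$ and $|\overline h|\leq\mu^{-t/4}$ everywhere. Taking $\omega=1-\psi$ with $\psi$ from Lemma~\ref{smoothing}, we see that such a graph has an edge weighting with
\begin{equation}\label{balancedweights}
|\omega-1|\leq4t\mu^{-0.45}\qquad\text{and}\qquad|\Sigma_\omega-\mu|\leq\mu^{-t/4}\leq\Delta^{-s-6}.
\end{equation}

\begin{lemma}\label{percolation}
Let $B$ be a random subgraph of a graph $H\subseteq G_0$. Let $T$ be the ball of radius $t+1$ in $H$ around a vertex $v$, rooted at $v$, and condition on $v\in V(B)$. Suppose that there are independent $0$--$1$ variables $\chi_w$, $w\in V(T)\smallsetminus\{v\}$, such that a vertex of the component of $v$ in $B\cap T$ is joined in $B$ to its child $w$ exactly when $\chi_w=1$. Suppose further that, for some $D$ and $p$ with $\mu=pD\geq\Delta^{1/20}$, all but at most three $w$ satisfy
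$$d_H(w)=D\qquad\text{and}\qquad|{\mathbf{Pr}}(\chi_w=1)-p|\leq\Delta^{-t}.$$
Put $h=d_B-\mu$. Then the following event is rare: $|h|\leq\mu^{0.55}$ at all vertices at distance less than $t$ from $v$ in $B$, but $|\overline h(v)|>\mu^{-t/4}$.
\end{lemma}
\begin{pf}
Condition on the variables at depths $1,\ldots,t$. These decide whether the assumption on $h$ holds, and we may suppose that it does. They also determine the vertices $u$ at distance $t$ from $v$ in $B$ and the numbers $\alpha_u=d_B(u)p_B(u,v)$. We have $\alpha_u\leq(\mu/2)^{1-t}$ and $\sum_u\alpha_u=d_B(v)\leq2\mu$. Moreover,
$$\overline h(v)=\sum_u\alpha_uY_u,\qquad\text{where}\quad Y_u=1-\frac{\mu}{d_B(u)}.$$
The variables $Y_u$ are independent and take values in $[1-\mu,1]$. Note that
$${\mathbf E}\left(\frac{\mu}{1+{\rm BIN}(D-1,p)}\right)=1-(1-p)^D.$$
For all but at most three $u$, we can couple $d_B(u)$ with $1+{\rm BIN}(D-1,p)$ so that they differ with probability at most $D\Delta^{-t}$. For these $u$ we get $|{\mathbf E}(Y_u)|\leq e^{-\mu}+\mu D\Delta^{-t}\leq2\Delta^{2-t}$. Hence
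$$|{\mathbf E}(\overline h(v))|\leq4\mu\Delta^{2-t}+3\mu(\mu/2)^{1-t}\leq\tfrac12\mu^{-t/4}.$$
As $\sum_u(\alpha_u\mu)^2\leq2\mu^3(\mu/2)^{1-t}$, a deviation from the mean by more than $\frac12\mu^{-t/4}$ is rare by McDiarmid's Inequality.
$\Box$
\end{pf}

\begin{lemma}\label{scattered}
Let $B_1,\ldots,B_k$, $k\leq\Delta^2$, be subgraphs of $G_0$ with minimum degrees at least $\Delta^{1/20}+1$. Let a family of tests be given, with at most $\Delta$ tests for each centre, and put $\eta=\Delta^{-\rho-3}$. Then there is a $\rho$-scattered set $R$, partitioned into $R_1,\ldots,R_k$, such that:
\begin{itemize}
\item[(a)] every vertex of $B_i$ has at least $2\Delta$ vertices of $R_i$ at distance $s$ in $B_i$;
\item[(b)] $|\theta(R)-\eta\theta(V)|\leq\delta$ for every given test $\theta$.
\end{itemize}
\end{lemma}
\begin{pf}
Mark each vertex independently with probability $\Delta^{-\rho-2}$. Keep a marked vertex if no other vertex within distance $\rho$ is marked. Each vertex is kept with probability at least $\eta$. By independent coin flips we thin the set of kept vertices to a set $R$ which contains each vertex with probability exactly $\eta$. Each vertex of $R$ then joins a uniformly random $R_i$. All these sets have range $\rho$, so the failure of (b) for a given test is rare.

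A sphere of radius $s$ in $B_i$ has $N\geq\Delta^{s/20}=\Delta^{5\rho}$ vertices. The expected number of those in $R_i$ is at least $N\Delta^{-\rho-5}\geq4\Delta$. By~(\ref{concentration}), this number is less than half of its mean with probability at most $2\exp(-\frac12N\Delta^{-4\rho-12})$. This event is rare too, and the Local Lemma applies.
$\Box$
\end{pf}

Let $\gamma=1+e+\cdots+e^{299}$.

\begin{lemma}\label{independent}
Let $B\subseteq G_0$ have maximum degree at most $d$, where $d\geq\Delta^{1/4}$ is an integer, and let $0\leq\pi\leq100/d$. There is a random independent set $T$ of $B$ which contains each vertex with probability exactly $\pi$, and which is generated by independent trials at the vertices as follows. Each vertex is made \emph{active} by its own trial with probability $\gamma/d$. Only active vertices belong to $T$. Whether $v\in T$ depends only on the trials at the vertices reachable from $v$ in $B$ by paths of at most $300$ edges through active vertices.
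\end{lemma}
\begin{pf}
Attach trees to the vertices of $B$ so that the ball of radius $300$ around each original vertex is a ball of the $d$-regular tree. The random choices in an attached tree are regarded as a part of the trial at the vertex to which it is attached.

Independently give each vertex the rank $i\in\{1,\ldots,300\}$ with probability $e^{i-1}/d$, and no rank otherwise. A vertex is active if it has a rank. An active vertex is a \emph{candidate} if no neighbour of smaller rank is a candidate. A candidate is \emph{selected} if no neighbour of equal rank is a candidate. The selected vertices form an independent set which depends on the trials as claimed.

Fix an original vertex $v$. Let $b_i$ be the probability that a given neighbour of $v$ is a candidate of rank $i$ when $v$ is deleted. Then
$$b_i=\frac{e^{i-1}}d(1-b_1-\cdots-b_{i-1})^{d-1},$$
so by induction $db_i\to1$ as $d\to\infty$. Thus $v$ is selected with probability
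$$\sum_{i=1}^{300}\frac{e^{i-1}}d(1-b_1-\cdots-b_i)^d=\frac{300/e+o(1)}d>\frac{100}d.$$
A final coin flip at $v$ reduces this probability to $\pi$.
$\Box$
\end{pf}

\section{Proof of Theorem~\ref{auxiliary}}

Let $q$ be the power of $2$ with $\frac12\sqrt\Delta<q\leq\sqrt\Delta$, and let $\Gamma$ be the group $\mathbb Z_2\times\cdots\times\mathbb Z_2$ of order $q$. An element of $\Gamma$ is \emph{odd} if its first coordinate is $1$, and \emph{even} otherwise. We use the triple $(\rho_1,s_1,t_1)$ in Step I, and $(\rho,s,t)=(\rho_2,s_2,t_2)$ in all later steps.

\subsection{Step I: Partitioning the graph}

Given a labelling $\lambda:V\to\Gamma$, let $V_x=\lambda^{-1}(x)$. For $\sigma\in\Gamma$, let $G^\sigma$ be the spanning subgraph of $G_0$ formed by the edges $uv$ with $\lambda(u)+\lambda(v)=\sigma$. It is bipartite if $\sigma\neq0$. Set
$$r=\left\lfloor(1-\Delta^{-1/5})\Delta/q\right\rfloor.$$

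\begin{claim}\label{factors}
There are a labelling $\lambda$, a $\rho_1$-scattered set $Z$ and spanning subgraphs $F_\sigma\subseteq G^\sigma$, $\sigma\neq0$, such that:
\begin{itemize}
\item[(i)] every vertex has at most $5q$ neighbours in each $V_x$;
\item[(ii)] every vertex outside $Z$ has degree $r$ in each $F_\sigma$, while every vertex of $Z$ has degree $r-1$ in one $F_\sigma$ and degree $r$ in the others.
\end{itemize}
\end{claim}
\begin{pf}
Choose the labels independently and uniformly, and let $\mu=\Delta/q$. On the edges $uv$ of any tree, the sums $\lambda(u)+\lambda(v)$ are independent and uniform. By the Chernoff Bound, each event $|d_{G^\sigma}(v)-\mu|>\mu^{0.55}$ is rare. Lemma~\ref{percolation} applies to $B=G^\sigma$ with $H=G_0$, $D=\Delta$ and $p=1/q$, the only exceptional vertices being the ends of at most one edge of $E_0$. By the Local Lemma we can make all the graphs $G^\sigma$ $\mu$-balanced. Since $\mu<4q$, this gives (i).

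For $\sigma\neq0$, multiply the weighting of $G^\sigma$ from~(\ref{balancedweights}) by $r/\mu$. Its sums are then within $\Delta^{-s_1-6}$ of $r$. Its weights are at least $\frac12$ and at most
$$(1-\Delta^{-1/5})(1+4t_1\Delta^{-0.225})\leq1-\Delta^{-2}.$$
Lemma~\ref{scattered} gives disjoint sets $R_\sigma$ with a $\rho_1$-scattered union. Lemma~\ref{rounding}, applied to $G^\sigma$ and $R_\sigma$ with $k=r$, gives $F_\sigma$. We let $Z$ consist of the vertices which have degree $r-1$ in some $F_\sigma$.
$\Box$
\end{pf}

By K\H{o}nig's theorem we split each $F_\sigma$ into $r$ matchings. All these matchings cover $V\smallsetminus Z$, and each vertex of $Z$ is missed by exactly one of them. For even $\sigma\neq0$ we give each matching its own colour, and we call these colours \emph{plain}. The edges of $F_\sigma$ for odd $\sigma$ are called \emph{crossing}. They join vertices with even labels to vertices with odd labels, and so form a bipartite graph.

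\subsection{Step II: Reserving edges and colouring the leftover}

Let $C$ be the set of all $q^2/4$ pairs $c=(x,y)$ with $x$ even and $y$ odd. We use these pairs as new colours, called \emph{pair colours}, and we write $V_c=V_x\cup V_y$. Let $\nu=20t$, fix a set $A$ of $\nu$ nonzero even elements of $\Gamma$, and set
$$D=\left\lfloor\frac q{12\nu}\right\rfloor,\qquad m=\left\lceil\Delta^{0.9}\right\rceil,\qquad D'=\left\lceil\Delta^{0.06}\right\rceil.$$
Note that $r\geq0.95q$. For each odd $\sigma$ we divide the matchings of $F_\sigma$ as follows.
\begin{itemize}
\item Each of the $q/2$ colours $c=(x,y)$ with $x+y=\sigma$ is given one matching $M_c$.
\item A further $3\nu D\leq q/4$ matchings are grouped into $3\nu$ \emph{bundles} of $D$ matchings each.
\item At least $q/5$ matchings remain.
\end{itemize}
Over all odd $\sigma$, at least $q^2/10\geq(m+1)D'$ matchings remain. From these we form edge-disjoint spanning graphs $H_0,\ldots,H_m$, each a union of $D'$ matchings.

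For $c=(x,y)\in C$ and $a\in A$ consider the three pairs of classes
$$(V_x,V_{y+a}),\qquad(V_{x+a},V_y),\qquad(V_{x+a},V_{y+a}).$$
As $c$ and $a$ vary, each pair $(V_{x'},V_{y'})$ with $x'$ even and $y'$ odd occurs exactly $3\nu$ times. To each occurrence we assign the edges between $V_{x'}$ and $V_{y'}$ of a different bundle of $F_{x'+y'}$. Let $P_{c,a}$ be the graph assigned in this way to the first two pairs above, and $Q_{c,a}$ the graph assigned to the third. All these graphs are edge-disjoint. Their degrees equal $D$, except that a vertex of $Z$ may have degree $D-1$ in one of them. Let
$$W_c=V_c\cup\bigcup_{a\in A}V(Q_{c,a}).$$
Since $(x+a)+(y+a)=x+y$, no edge of $M_c$ has exactly one end in $W_c$.

It remains to deal with $E_0$ and with the graph $J=G_0-\bigcup_{\sigma}E(F_\sigma)$. We colour them with new colours $0,1,\ldots,m$. Let $X_i$ denote the set of the ends of the edges coloured $i$.

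\begin{claim}\label{leftover}
The edges in $E_0\cup E(J)$ can be properly coloured with $0,1,\ldots,m$ so that each graph $B_i=H_i-X_i$ is $\mu_i$-balanced for some $\mu_i\in[D'/2,D']$.
\end{claim}
\begin{pf}
Give the colour $0$ to the edges of $E_0$. Let $j=\Delta-(q-1)r$, and note that $j\leq2\Delta^{0.8}$. All degrees in $J$ are at most $j+1$, and they equal $j$ outside $Z\cup X_0$.

Let $\ell=\lceil\Delta^{0.05}\rceil$. Each edge of $J$ draws a sequence of $\ell$ independent uniform colours from $\{1,\ldots,m\}$. It takes the first of them which was not drawn by any adjacent edge, if there is one. This partial colouring is proper. An edge stays uncoloured with probability at most $(2j\ell/m)^\ell\leq e^{-\ell}$, so this event is rare. By the symmetry between the colours, for $i\geq1$ and $w\notin Z\cup X_0$ we have
$$|{\mathbf{Pr}}(w\in X_i)-j/m|\leq e^{-\ell}.$$

The event $w\in X_i$ is determined by the draws of the edges of $J$ with an end in $\{w\}\cup N_J(w)$. These sets of edges are disjoint for distinct vertices $w$ in a ball of radius $t+1$ in $H_i$, as otherwise $G_0$ would have a cycle of length at most $2t+5$. Such a ball contains at most three vertices of $Z\cup X_0$.

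Hence Lemma~\ref{percolation} applies to $B_i\subseteq H_i$, with degree $D'$ and with $\chi_w$ indicating that $w\notin X_i$. Here $p=1-j/m$ for $i\geq1$, $p=1$ for $i=0$, and $\mu_i=pD'$. The degree of a vertex in $B_i$ is a sum of independent $0$--$1$ variables with mean within $5$ of $\mu_i$. By the Chernoff Bound, its deviation from $\mu_i$ by more than $\mu_i^{0.55}$ is rare as well. The claim follows from the Local Lemma.
$\Box$
\end{pf}

\subsection{Step III: Choosing special vertices}

For $c\in C$, $a\in A$ and $v\in V(Q_{c,a})$ define
$$\theta_{c,a,v}(z)=\frac1D\sum_{w\in N_{P_{c,a}}(z)}p_{Q_{c,a}}(w,v)\qquad\text{for }z\in V_c,$$
and let $\theta_{c,a,v}$ vanish outside $V_c$. We have
$$p_{Q_{c,a}}(w,v)\leq(D-1)^{-t}\leq\Delta^{-t/3}\qquad\text{and}\qquad\sum_wp_{Q_{c,a}}(w,v)\leq\frac D{D-1}.$$
Thus $\theta_{c,a,v}$ is a test with centre $v$. We call it a \emph{$c$-test}. From now on we consider only these tests. At most $\nu q/2\leq\Delta$ of them have the same centre.

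Apply Lemma~\ref{scattered} to these tests and to all the graphs $B_i$ and $Q_{c,a}$. We obtain a $20$-scattered set $R$, partitioned into sets $R_i$ and $R_{c,a}$. Let $R'$ consist of the vertices of $R$ at distance greater than $3$ from $Z$. The vertices of $Z\cup R'$ are called \emph{special}. No two of them are adjacent.

Since $Z$ is $3t$-scattered, a ball of radius $t+1$ contains at most one vertex of $R\smallsetminus R'$. In particular, at least $\Delta$ of the vertices provided by Lemma~\ref{scattered}(a) always belong to $R'$.

\subsection{Step IV: Colouring the vertices}

\begin{claim}\label{vertices}
The set $V\smallsetminus(Z\cup R')$ can be partitioned into independent sets $I_c\subseteq V_c$, $c\in C$, so that for every $c\in C$:
\begin{itemize}
\item[(iii)] there is $\pi_c\in[0,1]$ with $|\theta(I_c)-\pi_c\theta(V)|\leq\Delta\delta$ for all $c$-tests $\theta$;
\item[(iv)] for $a\in A$, each vertex of $Q_{c,a}$ is at distance $s$ in $Q_{c,a}$ from a vertex of $R_{c,a}\cap R'$ which has no neighbour in $I_c$;
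\item[(v)] no vertex of $Z$ missed by $M_c$ has a neighbour in $I_c$.
\end{itemize}
\end{claim}
\begin{pf}
We perform rounds $i=0,\ldots,L-1$, where $L=\lceil t\log\Delta\rceil$, and then finish greedily. Let $U_0=V\smallsetminus R$, and let $U_i$ be the set of vertices of $U_0$ which are uncoloured before round $i$. We maintain two conditions. First, for some $u_i\in[0,e^{-i}]$,
\begin{equation}\label{uniform}
|\theta(U_i)-u_i\theta(V)|\leq(i+1)\delta\qquad\text{for all tests }\theta.
\end{equation}
Second, for every set $N$ of the form $N_G(v)$ or $N_G(v)\cap V_x$,
\begin{equation}\label{degrees}
|N\cap U_i|\leq\max\{2^{-i}|N|,\Delta^{1/4}\}.
\end{equation}
Both hold for $i=0$, with $u_0=1-\eta$, by Lemma~\ref{scattered}(b).

\medskip\noindent\emph{One round.} Let
$$d_i=\left\lceil2\max\{5q2^{-i},\Delta^{1/4}\}\right\rceil,\qquad k_i=\lceil d_i/100\rceil.$$
Choose $k_i$ odd elements of $\Gamma$ which were not chosen before. This is possible, since
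$$\sum_{i<L}k_i\leq q/5+O(\Delta^{1/4}\log\Delta)\leq q/4.$$
The colours of round $i$ are the pairs $(x,y)$ for which $x+y$ is one of the chosen elements. Each vertex lies in $V_c$ for exactly $k_i$ of these colours $c$.

By (i) and~(\ref{degrees}), every vertex has at most $d_i$ neighbours in $U_i\cap V_c$. Independently for each colour $c$ of the round, apply Lemma~\ref{independent} to $G_0[U_i\cap V_c]$ with $d=d_i$ and $\pi=1/k_i$, and call the resulting set $T_c$. A vertex which lies in at least one $T_c$ takes one such colour $c$ uniformly at random. Let $I_c$ be the set of vertices which take $c$.

A vertex of $U_i$ stays uncoloured with probability exactly $\kappa=(1-1/k_i)^{k_i}\leq1/e$. A vertex of $U_i\cap V_c$ joins $I_c$ with probability exactly $(1-\kappa)/k_i$. Set $u_{i+1}=\kappa u_i$ and $\pi_c=(1-\kappa)u_i/k_i$. We consider three kinds of bad events.

The first kind is that $\theta(U_{i+1})$ for a test $\theta$, or $\theta(I_c)$ for a $c$-test $\theta$, deviates from its mean by more than $\delta$. These sets have range $300$, so such events are rare. If none occurs, then~(\ref{uniform}) holds for $i+1$, and
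\begin{equation}\label{classuniform}
|\theta(I_c)-\pi_c\theta(V)|\leq(i+2)\delta\qquad\text{for all $c$-tests }\theta.
\end{equation}

The second kind is that~(\ref{degrees}) fails for $i+1$ and a given set $N\subseteq N_G(v)$. Let $C_v$ be the set of colours of the round for which $v$ is active. Its expected size is at most $\gamma$, so the event $|C_v|>k_i/100$ is rare by the Chernoff Bound. Condition on a set $C_v$ of size at most $k_i/100$. Let $w\in U_i$ be a neighbour of $v$ in $G_0$. For each colour $c\notin C_v$ of the round with $w\in V_c$, the conditional probability that $w\in T_c$ is at least
$$\frac1{k_i}-\left(\frac\gamma{d_i}\right)^2\geq\frac{0.99}{k_i}.$$
Thus $w$ lies in no $T_c$ with $c\notin C_v$ with probability at most $e^{-0.98}<0.4$. These events are independent for distinct $w$, because $v$ is inactive for all the colours concerned and $G_0$ has large girth. Let $n_i$ be the right-hand side of~(\ref{degrees}). Allowing for one neighbour of $v$ along $E_0$, the Chernoff Bound shows that the event $|N\cap U_{i+1}|>n_i/2$ is rare.

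The third kind is that (iv) fails for a colour $c$ of the round, an element $a\in A$ and a vertex of $Q_{c,a}$. This vertex has at least $\Delta$ vertices of $R_{c,a}\cap R'$ at distance $s$ in $Q_{c,a}$, and their neighbourhoods are disjoint. Independently, each of them has no neighbour active for $c$ with probability at least $(1-\gamma/d_i)^{d_i}\geq e^{-2\gamma}$. So this event is rare too.

By the Local Lemma, we can carry out the round so that no bad event occurs.

\medskip\noindent\emph{The greedy part.} Let
$$Y=Z\cup N_G(Z)\cup X_0\cup(R\smallsetminus R').$$
After the last round, uncolour all vertices of $Y$. As $Y$ contains the ends of the edges of $E_0$, the sets $I_c$ are now independent in $G$. It remains to colour the set $U^*=(U_L\cup Y)\smallsetminus(Z\cup R')$.

A vertex $v\in U^*$ has at most $\Delta^{1/4}$ neighbours in $U_L$ by~(\ref{degrees}). It has at most three neighbours in $N_G(Z)$, two in $X_0$, one in $R$ and one in $Z$. It lies in $V_c$ for at least $q/4$ colours $c$ which belong to no round. We can therefore colour $U^*$ greedily and properly with such colours, while observing two restrictions:
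\begin{itemize}
\item $v$ does not take $c$ if it has a neighbour in some $R_{c,a}$;
\item $v$ does not take $c$ if it has a neighbour in $Z$ missed by $M_c$.
\end{itemize}
Each restriction excludes at most one colour. Now (iv) and (v) hold for all $c\in C$.

Set $\pi_c=0$ for the colours which belong to no round. The support of a test $\theta$ contains at most $\Delta+4$ vertices of $Y$. By~(\ref{uniform}), the changes made after the last round have thus altered $\theta(I_c)$ by at most
$$\theta(U_L\cup Y)\leq2e^{-L}+(L+1)\delta+(\Delta+4)\Delta^{-t/3}.$$
Together with~(\ref{classuniform}), this gives (iii).
$\Box$
\end{pf}

\subsection{Step V: Colouring the remaining edges}

We first complete the colours $i\in\{0,\ldots,m\}$. By Claim~\ref{leftover}, the bipartite graph $B_i$ has a weighting as in~(\ref{balancedweights}). Divide it by $\mu_i$ and apply Lemma~\ref{rounding} with $k=1$ and the set $R_i\cap R'$. We obtain a matching of $B_i$, and we colour its edges with $i$. The edges coloured $i$ now form a matching which covers all vertices outside $R_i\cap R'$.

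Next we turn to the pair colours. Let $R_c^*$ be the set of vertices of $R'\cap\bigcup_aR_{c,a}$ which have no neighbour in $I_c$.

\begin{claim}\label{completion}
For every $c\in C$, the graph $B_c=\bigcup_{a\in A}(P_{c,a}\cup Q_{c,a})-I_c$ has a matching which covers $W_c\smallsetminus(I_c\cup R_c^*)$.
\end{claim}
\begin{pf}
The graph $B_c$ is bipartite, since its edges are crossing. Its vertex set is $W_c\smallsetminus I_c$. Each $z\in V_c\smallsetminus I_c$ has degree $\nu D$ in $B_c$, or possibly $\nu D-1$ if $z\in Z$. Give each edge at $z$ the weight $1/d_{B_c}(z)$, so that the sum at $z$ is $1$. Give each edge of each $Q_{c,a}$ the weight
$$\frac1D\left(1-\frac{1-\pi_c}\nu\right).$$

Fix $a\in A$. For $w\in V(Q_{c,a})$ write the sum at $w$ as $1+h(w)$. Then $|h(w)|\leq2/\nu$. If $w\notin Z\cup N_G(Z)$, then
$$h(w)=\frac{\pi_c\,d_{P_{c,a}}(w)-|N_{P_{c,a}}(w)\cap I_c|}{\nu D}.$$
For any other $w$ the two sides of this equality differ by at most $1$, and a ball of radius $t$ contains at most $\Delta+1$ such vertices. Hence, by (iii), for every $v\in V(Q_{c,a})$ and $\theta=\theta_{c,a,v}$,
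$$|\overline h(v)|\leq\frac{|\pi_c\theta(V)-\theta(I_c)|}\nu+(\Delta+1)\Delta^{-t/3}\leq\Delta^{-s-6},$$
where $\overline h$ is computed in $Q_{c,a}$.

Subtract from the weights on $Q_{c,a}$ the weighting $\psi$ given by Lemma~\ref{smoothing}. Since
$$|\psi|\leq\frac{4t}{\nu(D-1)}=\frac1{5(D-1)},$$
these weights remain in $[\frac1{2D},\frac2D]$. The sum at $v$ becomes $1+\overline h(v)$. After doing this for every $a\in A$, all sums in $B_c$ are within $\Delta^{-s-6}$ of $1$.

By (iv), each vertex of $Q_{c,a}$ is joined to $R_c^*$ by a path of length $s$. Each vertex of $V_c\smallsetminus I_c$ is joined to some $Q_{c,a}$ by a path of length $2$. As $B_c$ is bipartite and $s$ is even, Lemma~\ref{rounding} applies with $k=1$ and the set $R_c^*$.
$\Box$
\end{pf}

We give the colour $c$ to the edges of the matching from Claim~\ref{completion} and to the edges of $M_c$ outside $W_c$. Together they form a matching, which covers no vertex of $I_c$. Distinct colours were placed on disjoint sets of edges, so we have a proper partial edge colouring. The number of its colours is
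$$k=\left(\frac q2-1\right)r+\frac{q^2}4+m+1<\Delta.$$
Every vertex misses at most one of these colours:
\begin{itemize}
\item a vertex of $I_c$ misses exactly the colour $c$;
\item a vertex of $Z$ can miss only the colour associated with the one matching from Step I which does not cover it, and this is a plain colour or a pair colour;
\item a vertex of $R_i\cap R'$ can miss only the colour $i$;
\item a vertex of $R_{c,a}\cap R'$ can miss only the colour $c$, and then it belongs to $R_c^*$.
\end{itemize}
Hence the uncoloured edges form a graph of maximum degree at most $\Delta+1-k$. They are all crossing, so by K\H{o}nig's theorem we can colour them properly with $\Delta+1-k$ new colours.

We now have a proper edge colouring of $G$ with $\Delta+1$ colours. Give every vertex the unique colour which it misses. Two adjacent vertices which are not special receive distinct colours, because the sets $I_c$ are independent. No two special vertices are adjacent. Finally, if a special vertex receives a pair colour $c$, then it has no neighbour in $I_c$, by (v) or by the definition of $R_c^*$. We have thus obtained a total colouring of $G$ with $\Delta+1$ colours.
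$\Box$

\section{Concluding remarks}

We can now return to the distinguishing colourings from the introduction.

\begin{corollary}\label{distinguishing}
Every graph $G$ satisfying the assumptions of Theorem~\ref{auxiliary}, and in particular every $\Delta$-regular graph with $\Delta\geq\Delta_0$ and girth greater than $g$, satisfies
$$\chi'_a(G)=\chi'_\Sigma(G)=\Delta+1.$$
\end{corollary}
\begin{pf}
With $\Delta$ colours all palettes would be equal, so $\Delta+1\leq\chi'_a(G)\leq\chi'_\Sigma(G)$. Take a total colouring $f$ of $G$ with the colours $1,\ldots,\Delta+1$. The colours of the edges at $v$ sum to $\binom{\Delta+2}2-f(v)$, and these numbers are distinct for adjacent vertices.
$\Box$
\end{pf}

\begin{corollary}
For every fixed $\Delta\geq\Delta_0$, a uniformly random $\Delta$-regular graph $G$ on $n$ vertices satisfies
$$\chi''(G)=\chi'_a(G)=\chi'_\Sigma(G)=\Delta+1$$
with probability tending to $1$ as $n\to\infty$ with $\Delta n$ even.
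\end{corollary}
\begin{pf}
With probability tending to $1$, no subgraph of $G$ on at most $3g$ vertices has more edges than vertices, see~\cite{Wormald}. The cycles of length at most $g$ are then at pairwise distances greater than $g$. Let $E_0$ contain one edge of each of them, and apply Theorem~\ref{auxiliary} and Corollary~\ref{distinguishing}.
$\Box$
\end{pf}

Our argument does not settle the Total Colouring Conjecture for graphs with many short cycles, and it says nothing about small degrees, such as the cubic case considered in~\cite{BPS}. It gives $g=1.8\cdot10^{10}$, which we have not tried to optimize. The graphs $K_{\Delta,\Delta}$ show that girth $4$ is not enough in Theorem~\ref{main}. We do not know whether girth $5$ is enough.

\begin{thebibliography}{99}
\bibitem{AlonSpencer} N. Alon, J.H. Spencer, The Probabilistic Method, 4th ed., Wiley, 2016.
\bibitem{Behzad} M. Behzad, Graphs and Their Chromatic Numbers, Ph.D. thesis, Michigan State University, 1965.
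\bibitem{BKW} O.V. Borodin, A.V. Kostochka, D.R. Woodall, Total colourings of planar graphs with large girth, European J. Combin. 19 (1998) 19--24.
\bibitem{BPS} G. Brinkmann, M. Preissmann, D. Sasaki, Snarks with total chromatic number 5, Discrete Math. Theor. Comput. Sci. 17 (2015) 369--382.
\bibitem{CLP} E. Cs\'oka, G. Lippner, O. Pikhurko, K\H{o}nig's line coloring and Vizing's theorems for graphings, Forum Math. Sigma 4 (2016) e27.
\bibitem{ErdosSachs} P. Erd\H{o}s, H. Sachs, Regul\"are Graphen gegebener Taillenweite mit minimaler Knotenzahl, Wiss. Z. Martin-Luther-Univ. Halle-Wittenberg Math.-Natur. Reihe 12 (1963) 251--257.
\bibitem{Flandrin} E. Flandrin, A. Marczyk, J. Przyby{\l}o, J.-F. Sacl\'e, M. Wo\'zniak, Neighbor sum distinguishing index, Graphs Combin. 29 (2013) 1329--1336.
\bibitem{GR} C. Greenhill, A. Ruci\'nski, Neighbour-distinguishing edge colourings of random regular graphs, Electron. J. Combin. 13 (2006) R77.
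\bibitem{Hatami} H. Hatami, $\Delta+300$ is a bound on the adjacent vertex distinguishing edge chromatic number, J. Combin. Theory Ser. B 95 (2005) 246--256.
\bibitem{HiltonHind} A.J.W. Hilton, H.R. Hind, The total chromatic number of graphs having large maximum degree, Discrete Math. 117 (1993) 127--140.
\bibitem{JoretLochet} G. Joret, W. Lochet, Progress on the adjacent vertex distinguishing edge coloring conjecture, SIAM J. Discrete Math. 34 (2020) 2221--2238.
\bibitem{KKK} T. Kaiser, A. King, D. Kr\'al', Fractional total colourings of graphs of high girth, J. Combin. Theory Ser. B 101 (2011) 383--402.
\bibitem{KKS} F. Kardo\v{s}, D. Kr\'al', J.-S. Sereni, The last fraction of a fractional conjecture, SIAM J. Discrete Math. 24 (2010) 699--707.
\bibitem{Kim} J.H. Kim, On Brooks' theorem for sparse graphs, Combin. Probab. Comput. 4 (1995) 97--132.
\bibitem{Kostochka} A.V. Kostochka, The total chromatic number of any multigraph with maximum degree five is at most seven, Discrete Math. 162 (1996) 199--214.
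\bibitem{KP} J. Kwa\'sny, J. Przyby{\l}o, Asymptotically optimal bound on the adjacent vertex distinguishing edge choice number, arXiv:1705.01637.
\bibitem{LW} J. Lauer, N. Wormald, Large independent sets in regular graphs of large girth, J. Combin. Theory Ser. B 97 (2007) 999--1009.
\bibitem{McDiarmid} C. McDiarmid, On the method of bounded differences, in: Surveys in Combinatorics 1989, Cambridge Univ. Press, 1989, pp. 148--188.
\bibitem{McDSA} C. McDiarmid, A. S\'anchez-Arroyo, Total colouring regular bipartite graphs is NP-hard, Discrete Math. 124 (1994) 155--162.
\bibitem{MolloyReed} M. Molloy, B. Reed, A bound on the total chromatic number, Combinatorica 18 (1998) 241--280.
\bibitem{PR} L. Perkovi\'c, B. Reed, Edge coloring regular graphs of high degree, Discrete Math. 165/166 (1997) 567--578.
\bibitem{Schrijver} A. Schrijver, Combinatorial Optimization: Polyhedra and Efficiency, Springer, 2003.
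\bibitem{Vizing} V.G. Vizing, Some unsolved problems in graph theory, Russian Math. Surveys 23 (1968) 125--141.
\bibitem{Wormald} N.C. Wormald, Models of random regular graphs, in: Surveys in Combinatorics 1999, Cambridge Univ. Press, 1999, pp. 239--298.
\bibitem{Zhang} Z. Zhang, L. Liu, J. Wang, Adjacent strong edge coloring of graphs, Appl. Math. Lett. 15 (2002) 623--626.
\end{thebibliography}

\end{document}
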